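\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=23mm]{geometry}
\newtheorem{theo}{Theorem}[section]
\newtheorem{coro}{Corollary}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{defi}{Definition}[section]
\newtheorem{exam}{Example}[section]
\numberwithin{equation}{section}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\cA}{\mathcal A}
\newcommand{\cH}{\mathcal H}
\newcommand{\1}{\mathbf 1}
\newcommand{\hm}{\operatorname{hm}}
\newcommand{\pf}{\noindent{\bf Proof.} }
\newcommand{\eop}{\hfill$\Box$\medskip}

\title{Lifschitz singularity for the Anderson model on the Bethe lattice and on hyperbolic groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We find the exact asymptotics of the logarithm of the integrated density of states at the spectral edge for the Anderson model on the regular tree of degree $k+1$. At distance $E$ from the edge it is equivalent to $-k^{r}\Psi(r)$, where $r=\pi k^{1/4}E^{-1/2}$ and $\Psi$ is a positive periodic function, which need not be constant. We deduce a long-time expansion of the averaged Feynman-Kac functional. We also prove a doubly exponential Lifschitz tail on every nonelementary hyperbolic group.

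\medskip\noindent
{\it MS Classification}: Primary 82B44, 47B80, 60F10; Secondary 60K37, 20F67.
\end{abstract}

\section{Introduction}

The integrated density of states (IDS) $N(E)$ of a random Schr\"odinger operator $H=H_0+V$ is the mean number of states per site with energy at most $E$. Suppose that the spectrum of $H_0$ starts at zero and that $V\geq0$. A state of low energy then needs a large region on which $V$ nearly vanishes. Such regions are rare, so $N(E)$ decays extremely fast as $E\to0$. This is the Lifschitz singularity.

In spaces of polynomial growth the effect is well understood. For Poissonian potentials in $\mathbb R^d$ the exact asymptotics of $\log N(E)$ follows from the theorem of Donsker and Varadhan \cite{DV}; see the survey \cite{KM}. Kaleta and Pietruska-Pa\l uba \cite{KPP} found the Lifschitz tail for subordinate Brownian motions on the Sierpi\'nski gasket. Nested fractals and Ahlfors regular graphs are treated in \cite{BKOP,SWZ}.

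Much less is known for nonamenable spaces, where the boundary of a region is comparable to its volume. Sznitman \cite{Sz1} studied Poissonian obstacles in the real hyperbolic space. The basic discrete example is the Bethe lattice, the regular tree of degree $k+1\geq3$. There the cost of emptying a ball leads to the prediction
\begin{equation}\label{eq:pred}
\log|\log N(E)|\sim \pi k^{1/4}(\log k)\,E^{-1/2},\qquad E\to0,
\end{equation}
see Bapst and Semerjian \cite{BS}. The best rigorous result known to us is due to Hoecker-Escuti and Schumacher \cite{HS}. For bounded potentials, under a mild condition on their law, they proved that $\log|\log N(E)|$ is of order $E^{-1/2}$, with different constants in the upper and the lower bound. This leaves open both (\ref{eq:pred}) and the analogue of the Donsker-Varadhan theorem, that is, the asymptotics of $\log N(E)$ itself.

The present paper answers both questions. We prove in Theorem \ref{th:main} that
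\begin{equation}\label{eq:intro}
\log N(E)=-(1+o(1))\,k^{r}\,\Psi(r),\qquad r=\pi k^{1/4}E^{-1/2},
\end{equation}
where $\Psi$ is a positive, continuous function of period $1$, given by a variational formula. For some Bernoulli potentials $\Psi$ is not constant (Proposition \ref{prop:osc}), so a Lifschitz constant need not exist. From (\ref{eq:intro}) we obtain the logarithm of the averaged Feynman-Kac functional up to $o(t/\log^3t)$ (Corollary \ref{cor:FK}). We also show that $\log|\log N(E)|$ is of order $E^{-1/2}$ on every nonelementary hyperbolic group (Theorem \ref{th:hyp}).

For hyperbolic groups we use the idea behind the upper bound in \cite{KPP}. There the problem is reduced to the principal eigenvalue of one finite cell, and the soft potential in that cell is replaced by hard obstacles, using Sznitman's enlargement of obstacles \cite{Sz2}. A version of this scheme for nonamenable groups is given in the Appendix, and it suffices for Theorem \ref{th:hyp}. It cannot give (\ref{eq:intro}), because a relative error of order $\sqrt E$ in the eigenvalue already changes $\log N$ by a constant factor. On the tree we use an exact recursion. Each random branch is exchanged for an empty branch ending in a hard wall, placed at the depth that produces the same response at energy $E$. Two convexity inequalities (Lemma \ref{lem:step}) control this \emph{effective depth}. The first yields a rate function $I$ for the boundary layer of the empty region. The second yields a deterministic optimization problem for its centre.

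The effective depth is a Pr\"ufer angle for the recursion of Abou-Chacra, Anderson and Thouless \cite{AAT}. Periodic rate functions like $I$ are familiar from branching processes \cite{BB}. A reduction to finite trees by the IMS formula appears in \cite{HS}.

One feature of (\ref{eq:intro}) is that the order of $\log N$ is the same for Bernoulli and for uniform potentials, whereas on $\mathbb Z^d$ the two differ by a factor $|\log E|$ \cite{KM}. The exact asymptotics depends on the recursion, and on general hyperbolic groups we do not identify even the constant in (\ref{eq:pred}).

\section{Preliminaries}

\subsection{Cayley graphs and their Schr\"odinger operators}

Let $\mathbb G$ be the Cayley graph of an infinite finitely generated group, with identity $o$, degree $\Delta$ and word length $|x|$. By $B(D,\ell)$ we denote the set of vertices within distance $\ell$ of $D$. At most $(e\Delta)^v$ connected sets of $v$ vertices contain a given vertex. Let $\cA$ be the adjacency operator on $\ell^2(\mathbb G)$, and put $\rho=\|\cA\|$ and $H_0=\rho-\cA$. The Bethe lattice $\mathbb T$ is the Cayley graph of the free product of $k+1$ groups of order two, $k\geq2$. In this case $\rho=2\sqrt k$.

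The variables $V(x)$, $x\in\mathbb G$, are independent and identically distributed, with values in $[0,\infty]$. Throughout the paper we assume the following.
\begin{itemize}
\item[\bf(V1)] $\PP[V(o)>0]>0$.
\item[\bf(V2)] There are $C,\kappa>0$ such that $\PP[V(o)\leq u]\geq\exp(-Cu^{-\kappa})$ for $0<u\leq1$.
\end{itemize}
The operator $H=H_0+V$ is defined by the form $\langle f,Hf\rangle=\langle f,H_0f\rangle+\sum_xV(x)|f(x)|^2\in[0,\infty]$. Thus the sites with $V=\infty$ are deleted, and functions of $H$ are extended by zero to them. The IDS is
\[
N(E)=\EE\langle\delta_o,\1_{[0,E]}(H)\delta_o\rangle .
\]
For finite $D$, let $\lambda(D)$ be the infimum of $\langle f,Hf\rangle$ over unit vectors supported in $D$. Let $\lambda^0(D)$ be the same quantity for $H_0$. The letters $C,c$ denote positive constants which depend only on the graph and the law of $V$, unless stated otherwise, and which may change from line to line.

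\begin{lem}\label{lem:dim}
{\rm(a)} Let $Y$ be a random set depending equivariantly on $V$. If $\langle f,Hf\rangle>E\|f\|^2$ for every $f\neq0$ vanishing on $Y$, then $N(E)\leq\PP[o\in Y]$.

{\rm(b)} For every finite $D\neq\emptyset$ we have $N(E)\geq\PP[\lambda(D)\leq E]/((\Delta+1)|D|^2)$.
\end{lem}

\pf For an equivariant random closed subspace $\cH$ with projection $P_\cH$, let $\dim\cH=\EE\langle\delta_o,P_\cH\delta_o\rangle$ be its von Neumann dimension. Recall that $\cH_1\cap\cH_2^\perp=\{0\}$ implies $\dim\cH_1\leq\dim\cH_2$. Indeed, the polar decomposition of $P_{\cH_2}P_{\cH_1}$ gives an equivariant isometry of $\cH_1$ into $\cH_2$, and $\EE\langle\delta_o,\,\cdot\,\delta_o\rangle$ is a trace on equivariant operators. Let $\cH_E$ be the range of $\1_{[0,E]}(H)$. In (a) we take $\cH_1=\cH_E$ and $\cH_2=\ell^2(Y)$.

For (b), say that group elements $g,g'$ conflict if $gD$ and $g'D$ are at distance at most $1$. Each $g$ conflicts with at most $(\Delta+1)|D|^2$ elements, itself included. Give the elements independent uniform marks, and select $g$ if it has the largest mark among those that conflict with it. Let $\cH_1$ be the orthogonal sum, over the selected $g$, of the spectral subspaces for $[0,E]$ of the restrictions of $H$ to $gD$. By invariance, $\dim\cH_1$ is the probability that $o$ is selected times the mean number of eigenvalues in $[0,E]$ of the restriction to $D$. Moreover, $\langle f,Hf\rangle\leq E\|f\|^2$ on $\cH_1$, so $\cH_1\cap\cH_E^\perp=\{0\}$. \eop

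From now until Subsection \ref{sec:hyp} we work on $\mathbb T$. Let $T_n\subset\mathbb T$ be a rooted tree with $n$ generations, in which every vertex outside the last generation has $k$ children. We set
\[
Q_n(E)=\PP[\lambda(T_n)\leq E].
\]

\begin{lem}\label{lem:cell}
For $n\geq1$ and $E>0$ we have
\[
\frac{Q_n(E)}{(k+2)k^{2n}}\leq N(E)\leq Q_{4n+1}\big(E+\pi^2\sqrt k\,n^{-2}\big).
\]
\end{lem}

\pf The first inequality is Lemma \ref{lem:dim} (b). For the second, put $E'=E+\pi^2\sqrt k\,n^{-2}$ and $Y=\{x:\lambda(B(x,2n))\leq E'\}$. A ball of radius $2n$ lies in a copy of $T_{4n+1}$, so $\PP[o\in Y]\leq Q_{4n+1}(E')$.

Choose $\ell:\mathbb T\to\mathbb Z$ so that each $x$ has one neighbour at level $\ell(x)-1$ and $k$ neighbours at level $\ell(x)+1$. For $j\in\mathbb Z$ let
\[
\chi_j(x)=\sqrt{\tfrac2{n+1}}\,\sin\frac{\pi(\ell(x)-j)}{n+1}\,\1\{j<\ell(x)\leq j+n\}.
\]
Then $\sum_j\chi_j^2=1$, and $\sum_j\chi_j(x)\chi_j(y)=\cos\frac\pi{n+1}$ for neighbours $x,y$. Hence
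\[
\sum_j\langle\chi_jf,H\chi_jf\rangle=\langle f,Hf\rangle+\big(1-\cos\tfrac\pi{n+1}\big)\langle f,\cA f\rangle\leq\langle f,Hf\rangle+(E'-E)\|f\|^2 .
\]
The components of the support of $\chi_j$ are copies of $T_n$. A component containing a vertex $x\notin Y$ lies in $B(x,2n)$, so its principal eigenvalue exceeds $E'$. If $f\neq0$ vanishes on $Y$, the left-hand side therefore exceeds $E'\|f\|^2$. Lemma \ref{lem:dim} (a) now applies. \eop

\subsection{The effective depth}

Put $U=V/\sqrt k$. We parametrize small energies by $\theta\in[0,\pi/2]$, setting
\begin{equation}\label{eq:theta}
E=2\sqrt k\,(1-\cos\theta),\qquad R=\pi/\theta\in[2,\infty].
\end{equation}
For $\theta>0$ the function $g_\theta(m)=\sin\theta\,\cot(\theta m)$ is a decreasing bijection of $(0,R)$ onto $\mathbb R$, and $g_\theta(R-m)=-g_\theta(m)$. Let $g_0(m)=1/m$ and $g_\theta^{-1}(\infty)=0$. A bar denotes the arithmetic mean over the $k$ children of a vertex.

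\begin{defi}
{\rm Add one more generation to $T_n$, and put $m=1$ at its vertices. For $x\in T_n$ with children $y_1,\dots,y_k$, define the \emph{effective depth} by
\begin{equation}\label{eq:rec}
m(x)=R\wedge\Big(1+g_\theta^{-1}\big(U(x)+\overline{g_\theta(m(y_i))}\,\big)\Big)
\end{equation}
if all $m(y_i)<R$, and by $m(x)=R$ otherwise. We write $m^\theta_n$ for the effective depth of the root, with $m_0^\theta=1$.}
\end{defi}

For example, if $V=0$ on $T_n$, then $m_n^\theta=(n+1)\wedge R$. The value $m(x)$ is nondecreasing in each $m(y_i)$ and nonincreasing in $U(x)$. We regard the trees $T_n$ as initial parts of one infinite tree. Then $m^\theta_n$ is nondecreasing in $n$. The limit $m_\infty=\lim_nm_n^0$ satisfies (\ref{eq:rec}) with $\theta=0$, the $m(y_i)$ being independent copies of $m_\infty$.

\begin{lem}\label{lem:pivot}
For $\theta>0$ we have $\lambda(T_n)\leq E$ if and only if $m_n^\theta=R$. For $\theta\geq0$, at the vertices with $m(x)<R$, the numbers $\gamma(x)=\cos\theta-g_\theta(m(x))$ are nonnegative and satisfy
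\begin{equation}\label{eq:gamma}
1/\gamma(x)=2\cos\theta+U(x)-\overline{\gamma(y_i)} .
\end{equation}
\end{lem}

\pf Apply Gaussian elimination to $k^{-1/2}(H-E)=2\cos\theta+U-k^{-1/2}\cA$ on $T_n$, starting with the last generation. The pivots satisfy $p(x)=2\cos\theta+U(x)-\overline{1/p(y_i)}$, where $1/p=0$ at added and at deleted vertices. The matrix is positive definite if and only if all pivots are positive.

Let $\theta>0$. Suppose that $m(y_i)<R$ and $1/p(y_i)=\gamma(y_i)$ for all $i$, and that $x$ is not deleted. Let $m\in(1,R+1)$ be the value in (\ref{eq:rec}) before truncation at $R$. Then
\[
p(x)=\cos\theta+g_\theta(m-1)=\frac{\sin\theta m}{\sin\theta(m-1)} .
\]
This is positive exactly when $m<R$, and then $1/p(x)=\cos\theta-g_\theta(m)$. At added and deleted vertices $m=1$ and $\gamma=0$. The claims follow by induction. For $\theta=0$ the same computation gives $p(x)=m/(m-1)$. \eop

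For $b\in[0,\infty)^k$ let $\hm(b)$ be the harmonic mean, equal to $0$ if some $b_i=0$, and let
\[
\tau(b)=(\hm(b)-1)_+ .
\]

\begin{lem}\label{lem:step}
Let $m_1,\dots,m_k$ be the effective depths of the children of $x$.
\begin{itemize}
\item[(a)] If all $m_i\leq R/2$, then $m(x)\leq1+\min(\overline{m_i},\,1/U(x))$.
\item[(b)] If $a\geq2$, all $m_i\geq a\wedge R$, and $U(x)\leq a^{-4}$, then $m(x)\geq(a+1-2a^{-2})\wedge R$.
\item[(c)] If $\theta>0$, then $R-m(x)\geq\tau(R-m_1,\dots,R-m_k)$.
\end{itemize}
\end{lem}

\pf Part (a) holds because on $(0,R/2]$ the function $g_\theta$ is convex and $0\leq g_\theta(m)\leq1/m$. In (b) we may assume $a<R$. Since $|g_\theta'(m)|\geq1/(2m^2)$, we have $g_\theta^{-1}(u+g_\theta(a))\geq a-2a^2u$, which gives the claim.

In (c) we may assume that all $b_i=R-m_i$ are positive. The derivative of $y\mapsto g_\theta(1/y)$ is $\theta^{-1}\sin\theta\,(z/\sin z)^2$ with $z=\theta/y\in(0,\pi)$. It decreases in $y$, so this function is concave. By Jensen's inequality,
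\[
\overline{g_\theta(m_i)}=-\overline{g_\theta(b_i)}\geq-g_\theta(\hm(b))=g_\theta(R-\hm(b)).
\]
Thus $m(x)\leq R\wedge(1+R-\hm(b))$. \eop

We call a vertex \emph{shallow} if $m\leq R/2$ at this vertex and at all of its descendants. Let $\mathcal S_n^\theta$ be the event that the root of $T_n$ is shallow; it is certain when $\theta=0$ or $n=0$. For $s>0$ define
\[
Z_n^\theta(s)=\EE\big[e^{sm_n^\theta};\mathcal S_n^\theta\big],\qquad Z^\theta(s)=\sup_nZ_n^\theta(s).
\]
In particular, $Z^0(s)=\EE e^{sm_\infty}$. We also set $F_n^\theta(a)=-\log\PP[m_n^\theta\geq a]$ and $F(a)=-\log\PP[m_\infty\geq a]$. By {\bf(V2)}, $F$ is finite.

\begin{lem}\label{lem:iter}
{\rm(a)} There is a constant $c_{2.1}$ such that for $2\leq a\leq R$ and $n,j\geq0$
\[
F^\theta_{n+j}\big((a+j-5/a)\wedge R\big)\leq k^j\big(F_n^\theta(a)+c_{2.1}a^{4\kappa}\big).
\]
The same inequality holds for $F$, with $R=\infty$.

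{\rm(b)} For $s>0$ we have $\sup_\theta Z^\theta(s)<\infty$ and
\begin{equation}\label{eq:Z}
Z^\theta(ks)\leq e^{ks}Z^\theta(s)^k .
\end{equation}
Moreover, $F(a)\geq ck^a$ for large $a$.
\end{lem}

\pf (a) Let $a_0=a$ and $a_{j+1}=a_j+1-2a_j^{-2}$. Then $a+j/2\leq a_j\leq a+j$, and therefore $a_j\geq a+j-\sum_{i\geq0}2(a+i/2)^{-2}\geq a+j-5/a$. Lemma \ref{lem:step} (b), independence and {\bf(V2)} give
\[
F^\theta_{n+j+1}(a_{j+1}\wedge R)\leq kF^\theta_{n+j}(a_j\wedge R)+C(a+j)^{4\kappa}.
\]
It remains to iterate, using $\sum_jk^{-j}(a+j)^{4\kappa}\leq Ca^{4\kappa}$. The proof for $F$ is identical.

(b) The children of a shallow vertex are shallow. Lemma \ref{lem:step} (a) thus gives $Z_{n+1}^\theta(ks)\leq e^{ks}Z_n^\theta(s)^k$, and (\ref{eq:Z}) follows. By {\bf(V1)} we can choose $u_0>0$ with $q=\PP[U(o)<u_0]<1$, and then $s_*>0$ with $qe^{s_*}<1$. Split according to whether $U\geq u_0$ at the root. By Lemma \ref{lem:step} (a) and Jensen's inequality,
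\[
Z^\theta_{n+1}(s_*)\leq e^{s_*(1+1/u_0)}+qe^{s_*}Z_n^\theta(s_*/k)^k\leq e^{s_*(1+1/u_0)}+qe^{s_*}Z_n^\theta(s_*).
\]
Hence $Z^\theta(s_*)\leq C$ uniformly in $\theta$. By (\ref{eq:Z}), $\log Z^\theta(k^js_*)\leq k^js_*(j+j_0)$ for a fixed integer $j_0$ and all $j\geq0$. Chebyshev's inequality with $j=\lfloor a\rfloor-j_0-1$ gives $F(a)\geq k^js_*$. \eop

\subsection{Two rate functions}

\begin{prop}\label{prop:I}
There is a convex increasing function $I:\mathbb R\to(0,\infty)$ such that $I(a+1)=kI(a)$ and $F(a)/I(a)\to1$ as $a\to\infty$. It satisfies
\begin{equation}\label{eq:Ilip}
e^{t/2}I(a)\leq I(a+t)\leq e^{kt}I(a),\qquad t\geq0 .
\end{equation}
\end{prop}

\pf Let $I^+(a)$ and $I^-(a)$ be the upper and the lower limit of $k^{-h}F(a+h)$ as $h\to\infty$ through the integers. Both functions are nondecreasing, and $I^\pm(a+1)=kI^\pm(a)$. By Lemma \ref{lem:iter} (b), $I^->0$. For $\delta>0$, large $h$ and all $j$, part (a) of that lemma gives
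\[
k^{-h-j}F(a+h+j-\delta)\leq k^{-h}\big(F(a+h)+c_{2.1}(a+h)^{4\kappa}\big).
\]
Letting $j\to\infty$ and then $h\to\infty$, we see that $I^+$ is finite and that $I^+(a-\delta)\leq I^-(a)$.

Fix $a_1,\dots,a_k\in\mathbb R$. If the children of the root have effective depths at least $a_i+h$, and $U\leq h^{-4}$ at the root, then (\ref{eq:rec}) gives $m_\infty\geq1+h+\overline{a_i}-O(1/h)$. Therefore $kI^+(\overline{a_i}-\delta)\leq\sum_iI^+(a_i)$. It follows that $I(a)=\sup_{\delta>0}I^+(a-\delta)$ satisfies $I(\overline{a_i})\leq\overline{I(a_i)}$. Taking two arbitrary points and $k-2$ copies of their midpoint shows that $I$ is midpoint convex. Being monotone, it is convex and continuous.

Now $I(a)\leq I^-(a)\leq I^+(a)\leq I(a+\delta)$, so $I^-=I^+=I$. The functions $k^{-h}F(\cdot+h)$ are monotone and their limit is continuous, so they converge uniformly on $[0,1]$. Thus $F/I\to1$. Finally, by convexity the one-sided derivatives of $I$ at $a$ lie between $I(a)-I(a-1)\geq I(a)/2$ and $I(a+1)-I(a)\leq kI(a)$. This gives (\ref{eq:Ilip}). \eop

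\begin{defi}\label{def:Phi}
{\rm A \emph{pattern} is a finite rooted tree in which each vertex has $0$ or $k$ children, together with labels $b_v\in[0,\infty)$ at its leaves. The other vertices are labelled recursively by $b_x=\tau(b_{y_1},\dots,b_{y_k})$. The pattern is \emph{critical} if its root has label $0$. For $r\in\mathbb R$ we put
\begin{equation}\label{eq:Phi}
\Phi(r)=\inf\Big\{\sum_{v\ {\rm leaf}}I(r-b_v):\ \text{the pattern is critical}\Big\},\qquad\Psi(r)=k^{-r}\Phi(r).
\end{equation}}
\end{defi}

\begin{lem}\label{lem:Phi}
The function $\Phi$ satisfies (\ref{eq:Ilip}) in place of $I$. The function $\Psi$ is Lipschitz, has period $1$, and
\[
0<e^{-2}\min_ak^{-a}I(a)\leq\Psi(r)\leq k^{-r}I(r).
\]
\end{lem}

\pf The relations (\ref{eq:Ilip}) and $I(a+1)=kI(a)$ pass to sums and infima. The upper bound comes from the pattern with one vertex.

Put $b_*=2/\log k$. The function $y\mapsto k^{-1/y}$ is convex on $(0,1/b_*]$. So if the children of $x$ have labels $b_i\geq b_*$, then $k^{-b_x}\leq k^{1-\hm(b)}\leq\sum_ik^{-b_i}$. A critical pattern has a vertex $x$ with $b_x<b_*$ whose proper descendants all have labels at least $b_*$. Iterating the last inequality below $x$ gives $\sum_vk^{-b_v}\geq k^{-b_*}=e^{-2}$. This proves the lower bound. \eop

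\section{Lower bounds}

\subsection{Lower bound for the effective depth}

\begin{lem}\label{lem:low}
For every $\delta\in(0,1)$ there are $a_0,\theta_0>0$ such that
\[
\PP[m_n^\theta\geq a]\geq e^{-I(a+\delta)}\qquad\text{for }\ 0<\theta\leq\theta_0,\quad a_0\leq a\leq R,\quad n\geq2R .
\]
\end{lem}

\pf By Proposition \ref{prop:I} we can choose $a_0$ so large that $5/(a_0-1)\leq\delta/4$ and
\[
F(a)+1+c_{2.1}a^{4\kappa}\leq I(a+\delta/2),\qquad a\geq a_0 .
\]
For fixed $n$ we have $m_n^\theta\to m_n^0$ as $\theta\to0$. Also $m_n^0\to m_\infty<\infty$ almost surely. Hence there is $n_0$ such that, for all small $\theta$,
\[
\PP[m^\theta_{n_0}<m_\infty-\delta/4]\leq\tfrac12\,\PP[m_\infty\geq a_0+1].
\]
For $a'\in[a_0,a_0+1]$ this implies $F^\theta_{n_0}(a'-\delta/4)\leq F(a')+1$. Lemma \ref{lem:iter} (a) then gives
\[
F^\theta_{n_0+j}\big((a'+j-\delta/2)\wedge R\big)\leq k^jI(a'+\delta/2)=I(a'+j+\delta/2).
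\]
Every $a\in[a_0,R]$ is of the form $a'+j-\delta/2$ with an integer $0\leq j\leq R$. For small $\theta$ we have $n_0+j\leq2R$, and the claim follows by monotonicity in $n$. \eop

\subsection{Lower bound for a finite tree}

\begin{theo}\label{th:lower}
Let $E$ and $R$ be related by (\ref{eq:theta}). As $E\to0$, uniformly in $n\geq3R$,
\[
\log Q_n(E)\geq-(1+o(1))\Phi(R).
\]
\end{theo}

\pf It is enough to consider a sequence $R\to\infty$ whose fractional parts converge to some $r$. Fix $\delta\in(0,1)$ and a critical pattern with $\sum_vI(r-b_v)\leq(1+\delta)\Phi(r)$. By scaling and continuity, $\sum_vI(R-b_v)\leq(1+2\delta)\Phi(R)$ for large $R$ in the sequence. Let $J$ be the height of the pattern. Place the pattern at the top of $T_n$, and consider the event that
\begin{equation}\label{eq:event}
R-m(v)\leq(b_v-\delta)_+\ \text{ at every leaf }v,\qquad U(x)\leq u\ \text{ at every other vertex }x\text{ of the pattern}.
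\end{equation}
We claim that if $u$ and $\theta$ are small enough, depending on $\delta$ and on the pattern, then on this event
\begin{equation}\label{eq:claim}
R-m(x)\leq(b_x-2^{i-J}\delta)_+
\end{equation}
at every vertex $x$ of the pattern, where $i$ is the distance from $x$ to the root.

This holds at the leaves. Suppose that it holds for the children of $x$, which have labels $b_1,\dots,b_k$, and put $\delta'=2^{i+1-J}\delta$. If some $b_l\leq\delta'$, then a child has effective depth $R$, and so does $x$. Otherwise (\ref{eq:rec}) and the symmetry of $g_\theta$ give
\[
R-m(x)\leq\Big(g_\theta^{-1}\big(\overline{g_\theta(b_l-\delta')}-u\big)-1\Big)_+ .
\]
As $(u,\theta)\to(0,0)$, the term $g_\theta^{-1}(\cdots)$ tends to $\hm(b_1-\delta',\dots,b_k-\delta')$. This is at most $\hm(b)-\delta'$, because the derivative of $\hm$ in the direction $(1,\dots,1)$ equals $\overline{b_l^{-2}}\big/\big(\overline{b_l^{-1}}\big)^2\geq1$. Hence (\ref{eq:claim}) holds at $x$, and the claim follows by induction.

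Fix such a $u$. At the root, (\ref{eq:claim}) says that $m_n^\theta=R$, so $\lambda(T_n)\leq E$ by Lemma \ref{lem:pivot}. The conditions in (\ref{eq:event}) are independent, and for large $R$ the subtree of each leaf has at least $2R$ generations. By Lemma \ref{lem:low} and (\ref{eq:Ilip}),
\[
-\log Q_n(E)\leq O(1)+\sum_vI(R-b_v+2\delta)\leq O(1)+e^{2k\delta}(1+2\delta)\Phi(R).
\]
Since $\delta$ is arbitrary, the theorem follows. \eop

\section{Upper bounds}

\subsection{Upper bound for shallow branches}

We first show that on shallow branches a small positive energy has little effect, however many generations the branch has.

\begin{lem}\label{lem:cont}
For every $s_1>0$ we have $\limsup_{\theta\to0}\,\sup_{0<s\leq s_1}\big(Z^\theta(s)-Z^0(s)\big)\leq0$.
\end{lem}

\pf Let $\gamma^\theta$ and $\gamma^0$ be the numbers from Lemma \ref{lem:pivot}, computed on the same tree $T_n$. At vertices which are shallow for $\theta$ we have $0\leq\gamma^\theta\leq1$. Since $\gamma^0\leq1$ everywhere, (\ref{eq:gamma}) gives $\gamma^0\leq(1+U)^{-1}$. At a shallow vertex, (\ref{eq:gamma}) also gives
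\[
\gamma^\theta(x)-\gamma^0(x)=\gamma^\theta(x)\gamma^0(x)\Big(2-2\cos\theta+\overline{\gamma^\theta(y_i)-\gamma^0(y_i)}\Big).
\]
By induction these differences are nonnegative. Let $d_n=\EE[\gamma^\theta-\gamma^0;\mathcal S_n^\theta]$, evaluated at the root, and let $q=\EE(1+U(o))^{-1}<1$. Then $d_0=0$ and $d_{n+1}\leq q(\theta^2+d_n)$. Hence $d_n\leq\theta^2/(1-q)$ for all $n$.

Fix $a>1$. As $\theta\to0$, we have $\cos\theta-g_\theta(m)\to1-1/m$ uniformly on $[1,a]$. On $\mathcal S_n^\theta\cap\{m_n^\theta\leq a\}$ it follows that
\[
(m_n^\theta-m_\infty)_+\leq(m_n^\theta-m_n^0)_+\leq a^2\big(\gamma^\theta-\gamma^0+o(1)\big).
\]
So this event contributes at most $Z^0(s)+o(1)$ to $Z_n^\theta(s)$, uniformly in $n$ and $s\leq s_1$. The remaining part of $\mathcal S_n^\theta$ contributes at most $e^{-a}Z^\theta(s_1+1)$. Let $\theta\to0$ and then $a\to\infty$, using Lemma \ref{lem:iter} (b). \eop

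\begin{lem}\label{lem:up}
For every $\delta>0$ there are $a_0,\theta_0>0$ such that
\[
\PP[m_n^\theta\geq a,\ \mathcal S_n^\theta]\leq e^{-I(a-\delta)}\qquad\text{for }\ \theta\leq\theta_0,\quad a\geq a_0,\quad n\geq0 .
\]
\end{lem}

\pf For $s>0$ let $\Gamma(s)=\sup_a(sa-I(a))$. This function is finite, and $\Gamma(s)/s\to\infty$ as $s\to\infty$. The scaling of $I$ gives
\begin{equation}\label{eq:Gamma}
\Gamma(ks)=k\Gamma(s)+ks .
\end{equation}
By Proposition \ref{prop:I}, there is $a_1>0$ such that $F(a)\geq I(a-\delta/4)+a$ for $a\geq a_1$. Therefore
\[
Z^0(s)\leq e^{sa_1}+\int_{a_1}^\infty se^{sa-F(a)}\,{\rm d}a\leq e^{sa_1}+se^{\Gamma(s)+\delta s/4}.
\]
Hence there is $s_0$ such that $\log Z^0(s)\leq\Gamma(s)+\delta s/2$ for $s\geq s_0$. By Lemma \ref{lem:cont}, for all small $\theta$ we have
\[
\log Z^\theta(s)\leq\Gamma(s)+\delta s
\]
on $[s_0,ks_0]$. By (\ref{eq:Z}) and (\ref{eq:Gamma}), this inequality extends to all $s\geq s_0$.

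Let $s$ be the right derivative of $I$ at $a-\delta$. Then $s\geq s_0$ for large $a$, and $\Gamma(s)=s(a-\delta)-I(a-\delta)$ by convexity. Chebyshev's inequality bounds the probability in question by $e^{\Gamma(s)+\delta s-sa}=e^{-I(a-\delta)}$. \eop

\subsection{Upper bound for a finite tree}

\begin{theo}\label{th:upper}
Let $E$ and $R$ be related by (\ref{eq:theta}). As $E\to0$, uniformly in $n\leq R^3$,
\[
\log Q_n(E)\leq-(1-o(1))\Phi(R).
\]
\end{theo}

\pf Define $S(x)=I(m(x))$ if $x$ is shallow, and $S(x)=\sum_iS(y_i)$ otherwise. The vertices of the added generation are shallow, so $S$ is well defined. Let $S_n$ be its value at the root of $T_n$.

\smallskip\noindent{\sc Step 1.} Suppose that $\lambda(T_n)\leq E$, that is, $m_n^\theta=R$. The vertices which are not shallow, together with their children, form a tree whose leaves are shallow. Give each leaf $v$ the label $b_v=R-m(v)$. By Lemma \ref{lem:step} (c) and the monotonicity of $\tau$, the resulting pattern has $b_x\leq R-m(x)$ at every vertex. It is therefore critical, and
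\begin{equation}\label{eq:S}
S_n=\sum_vI(R-b_v)\geq\Phi(R).
\end{equation}

\noindent{\sc Step 2.} Fix $\eta\in(0,1/2)$, and choose $\delta$ so that $I(a-\delta)\geq(1-\eta/2)I(a)$ for all $a$. By Lemma \ref{lem:up}, there is $K=K(\eta)\geq1$ such that
\[
\EE\big[e^{(1-\eta)I(m_n^\theta)};\mathcal S_n^\theta\big]\leq K\qquad\text{for all }n\text{ and all }\theta\leq\theta_0 .
\]
Let $W_n=\EE[e^{(1-2\eta)S_n};(\mathcal S_n^\theta)^c]$, so that $W_0=0$, and put $\epsilon=e^{-\eta I(R/2-1)}$.

Suppose that the root of $T_{n+1}$ is not shallow, but all its children are. By Lemma \ref{lem:step} (a), one child has effective depth greater than $R/2-1$, so $S_{n+1}\geq I(R/2-1)$. This case contributes at most $K^k\epsilon$ to $W_{n+1}$. In the other case some child is not shallow. By independence,
\[
W_{n+1}\leq K^k\epsilon+kW_n(K+W_n)^{k-1}.
\]
Put $K'=K^k+k(K+1)^{k-1}$. By induction, $W_n\leq(K')^n\epsilon$ as long as $(K')^n\epsilon\leq1$. Since $I(R/2-1)\geq ck^{R/2}$, this covers all $n\leq R^3$ once $R$ is large.

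Thus $W_n\leq1$, and (\ref{eq:S}) gives $Q_n(E)\leq e^{-(1-2\eta)\Phi(R)}$. Since $\eta$ is arbitrary, the proof is finished. \eop

\section{The Lifschitz tail}

\subsection{The Bethe lattice}

\begin{theo}\label{th:main}
Let $\mathbb G=\mathbb T$ with $k\geq2$, and assume {\bf(V1)} and {\bf(V2)}. Let $\Psi$ be the positive, Lipschitz function of period $1$ defined by (\ref{eq:Phi}). Then
\[
\log N(E)=-(1+o(1))\,k^{r(E)}\,\Psi(r(E)),\qquad r(E)=\frac{\pi k^{1/4}}{\sqrt E},\qquad E\to0^+ .
\]
In particular, $\log|\log N(E)|=\pi k^{1/4}(\log k)E^{-1/2}+O(1)$.
\end{theo}

\pf By (\ref{eq:theta}), $R=r(E)+O(\sqrt E)$. Apply Lemma \ref{lem:cell} with $n=\lceil R^2\rceil$. The logarithm of the denominator there is $O(R^2)=o(\Phi(R))$, so Theorem \ref{th:lower} gives the lower bound. The energy $E+\pi^2\sqrt k\,n^{-2}$ corresponds to $R'=R+O(1/R)$, and $4n+1\leq(R')^3$ for large $R$. So Theorem \ref{th:upper} gives the upper bound with $\Phi(R')$. By Lemma \ref{lem:Phi}, both $\Phi(R)$ and $\Phi(R')$ are equivalent to $\Phi(r(E))$. \eop

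Let $X$ be the continuous-time walk on $\mathbb T$ with generator $\cA-(k+1)$. The Laplace transform of the IDS is the averaged Feynman-Kac functional
\[
L(t)=\int e^{-tE}\,{\rm d}N(E)=e^{(k+1-2\sqrt k)t}\;\EE\,\mathbf E_o\Big[e^{-\int_0^tV(X_s)\,{\rm d}s};\,X_t=o\Big].
\]

\begin{coro}\label{cor:FK}
Let $A=\pi^2\sqrt k$, and let $r_t>0$ solve $r_t^3k^{r_t}=2At$. Define the periodic function $\Xi(r)=\min_{x\in\mathbb R}\big(k^x\Psi(r+x)-x\big)$. Then
\[
\log L(t)=-\frac{At}{r_t^2}-\frac{2At}{r_t^3}\big(\Xi(r_t)+o(1)\big),\qquad t\to\infty .
\]
\end{coro}

\pf Put $M=k^{r_t}=2At/r_t^3$, and write $E=A/(r_t+x)^2$ with $x>-r_t$. Then $r(E)=r_t+x$ and $\Phi(r(E))=Mk^x\Psi(r_t+x)$. By convexity, $tE\geq At/r_t^2-Mx$, with equality up to $o(M)$ for bounded $x$. The minimizers in the definition of $\Xi$ are uniformly bounded. Choosing $x$ to be one of them in $L(t)\geq e^{-tE}N(E)$ gives the lower bound.

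For the upper bound, use $L(t)=\int_0^\infty te^{-tE}N(E)\,{\rm d}E$ and fix $\eta\in(0,1/2)$. By Theorem \ref{th:main}, there is $E_\eta>0$ such that for $E\leq E_\eta$
\[
tE-\log N(E)\geq At/r_t^2+M\min_x\big((1-\eta)k^x\Psi(r_t+x)-x\big).
\]
The last minimum is $\Xi(r_t)-O(\eta)$. The factor $tE_\eta$ produced by the integration is $e^{o(M)}$. The energies $E>E_\eta$ contribute at most $e^{-tE_\eta}$, which is negligible. \eop

\subsection{Hyperbolic groups}\label{sec:hyp}

\begin{theo}\label{th:hyp}
Let $\mathbb G$ be any Cayley graph of a nonelementary Gromov hyperbolic group, and assume {\bf(V1)} and {\bf(V2)}. There are $C_1,C_2>0$ such that, for all small $E>0$,
\[
\exp\big(-e^{C_1/\sqrt E}\big)\leq N(E)\leq\exp\big(-e^{C_2/\sqrt E}\big).
\]
\end{theo}

\pf Let $\Lambda(v)=\min\{\lambda^0(D):1\leq|D|\leq v\}$. The group is nonamenable. By Theorem \ref{th:enl} in the Appendix and {\bf(V2)}, it is enough to show that for $v\geq2$
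\begin{equation}\label{eq:FaK}
c(\log v)^{-2}\leq\Lambda(v)\leq C(\log v)^{-2}.
\end{equation}
Let $G(x)=\sum_{n\geq0}\rho^{-n-1}\cA^n(o,x)$ and $\sigma_n=\sum_{|x|=n}G(x)^2$. Gou\"ezel \cite{G}, extending \cite{GL}, proved that
\[
\sigma_n\leq C,\qquad G(xy)\leq CG(x)G(y)\ \text{ if }\ |xy|=|x|+|y|,\qquad\cA^{2n}(o,o)\asymp\rho^{2n}n^{-3/2}.
\]
We recall two standard consequences. First, in the series for $G(o)$, the loops which visit $x$ have total weight $G(x)^2/G(o)$ and length at least $2|x|$. So $G(x)\to0$ at infinity, and submultiplicativity gives $G(x)\leq Ce^{-c|x|}$. Second, $\sigma_{n+n'}\leq C\sigma_n\sigma_{n'}$, while $\sum_n\sigma_n=\sum_n(n+1)\rho^{-n-2}\cA^n(o,o)=\infty$. This forces $\sigma_n\geq c$.

We also use the Haagerup inequality for hyperbolic groups \cite{dlH,OR}: convolution with a function $f$ supported in $\{|x|=n\}$ has norm at most $C(n+1)\|f\|_2$ on $\ell^2$.

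Let $|D|\leq v$. The inverse of the restriction of $H_0$ to $D$ has nonnegative entries, bounded by $G(x^{-1}y)$. Split this kernel according to the value $n$ of $|x^{-1}y|$. The restriction of the $n$-th part to $D$ has norm at most $C\min(n+1,\,ve^{-cn})$. Summing over $n$ gives $1/\lambda^0(D)\leq C(\log v)^2$, which is the first half of (\ref{eq:FaK}).

For the second half, let $\chi(x)=\min(|x|,2n-|x|)_+$ and $f=G\chi$. Since $H_0G=\delta_o$ and $\chi(o)=0$, the identity (\ref{eq:gsr}) below gives $\langle f,H_0f\rangle\leq C\sum_{j\leq2n}\sigma_j\leq Cn$. On the other hand, $\|f\|^2\geq cn^3$. Thus $\lambda^0(B(o,2n))\leq Cn^{-2}$, and this ball has at most $C^n$ vertices. \eop

\section{Examples}

Assumptions {\bf(V1)} and {\bf(V2)} hold for the uniform law on $[0,w]$, for exponential laws and for Bernoulli laws, at every strength of the disorder. They also hold for site percolation, where $V$ takes the values $0$ and $\infty$. We now show that the periodic factor in Theorem \ref{th:main} cannot in general be replaced by a constant.

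\begin{prop}\label{prop:osc}
Fix $k\geq2$. Let $U(o)=0$ with probability $p$, and $U(o)=u\in[1,\infty]$ otherwise. If $p$ and $1/u$ are small enough, then $\Psi$ is not constant.
\end{prop}

\pf Put $\nu=\log(1/p)$ and $\nu'=\nu-\log(e(k+1))$, and assume $\nu'>0$. Let $I_*$ be the piecewise linear function with $I_*(j)=k^{j-1}/(k-1)$ at the integers. It is convex, and $I_*(a+1)=kI_*(a)$. Let $\Phi_*$ be given by (\ref{eq:Phi}) with $I_*$ in place of $I$.

\smallskip\noindent{\sc Step 1.} If $V=0$ on $T_j$, then $m_\infty\geq j+1$. So $I\leq\nu I_*$ at the integers, and by convexity everywhere.

Let $\mathcal C$ be the cluster of the root in the set $\{V=0\}$ of the infinite rooted tree. For integers $v\geq1$ we have $\PP[|\mathcal C|\geq v]\leq e^{-\nu'v}$. The cluster is bounded by $(k-1)|\mathcal C|+1$ vertices, at which $m\leq1+1/u$. Inside it, Lemma \ref{lem:step} (a) gives $I_*(m(x))\leq\sum_iI_*(m(y_i))$. Hence
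\[
I_*(m_\infty)\leq\big((k-1)|\mathcal C|+1\big)I_*(1+1/u)=\Big(|\mathcal C|+\frac1{k-1}\Big)\Big(1+\frac{k-1}u\Big).
\]
This gives a lower bound on $I$. Inserting both bounds into (\ref{eq:Phi}), we get
\begin{equation}\label{eq:sand}
\frac{\nu'}{1+(k-1)/u}\,\Phi_*\leq\Phi\leq\nu\,\Phi_* .
\end{equation}
It is therefore enough to show that $k^{-r}\Phi_*(r)$ is not constant.

\smallskip\noindent{\sc Step 2.} Let $w(E)$ be the least size of a set $D\subset\mathbb T$ with $\lambda^0(D)\leq E$. Take $u=\infty$. The origin contributes to $N(E)$ only if its cluster has at least $w(E)$ vertices. Together with Lemma \ref{lem:dim} (b), this gives
\[
\frac{e^{-\nu w(E)}}{(k+2)w(E)^2}\leq N(E)\leq e^{-\nu'w(E)} .
\]
Compare this with Theorem \ref{th:main} and (\ref{eq:sand}), and let $p\to0$. We find that $w(E)/\Phi_*(R)\to1$ as $E\to0$.

\smallskip\noindent{\sc Step 3.} Order the vertices of $\mathbb T$ by their distance from $o$, and lexicographically within each sphere. Pruss \cite{P} proved that the first $v$ vertices minimize $\lambda^0$ among all sets of $v$ vertices. Since $\lambda^0$ strictly decreases along these initial segments, each of them satisfies $w(\lambda^0(D))=|D|$. We use two families of initial segments: the ball $D_1=B(o,n)$, and the set $D_2$ made of two copies of $T_n$ with adjacent roots. As $n\to\infty$,
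\[
|D_1|\sim\frac{(k+1)k^n}{k-1},\qquad|D_2|\sim\frac{2k^n}{k-1}.
\]
At the root of an empty copy of $T_n$ we have $\gamma=\cos\theta+g_\theta(R-n-1)$. Continuing the elimination from Lemma \ref{lem:pivot}, we see that $E=\lambda^0(D_1)$ when $\gamma=2k\cos\theta/(k+1)$, and that $E=\lambda^0(D_2)$ when $\gamma=\sqrt k$. Hence $R-n-1$ tends to $(k+1)/(k-1)$ in the first case and to $1/(\sqrt k-1)$ in the second. The two corresponding limits of $k^{-R}w(E)$ have the ratio
\[
\frac{k+1}2\,k^{-\sqrt k/(\sqrt k+1)}=\exp\big(\log\cosh t-t\tanh(t/2)\big),\qquad t=\tfrac12\log k .
\]
This is less than $1$, since $\log\cosh t=\int_0^t\tanh s\,{\rm d}s$ and $\tanh$ is strictly concave on $(0,\infty)$. By Step 2, $k^{-r}\Phi_*(r)$ is not constant. \eop

\begin{exam}
{\rm \emph{Lamplighter groups.} Let $\mathsf G$ be a group with Cayley graph $\mathbb T$, for instance a free group. Let $\mu$ be the spectral measure at the identity of the switch-walk-switch random walk on $(\mathbb Z/q\mathbb Z)\wr\mathsf G$, $q\geq2$, with uniform switches. Lehner, Neuhauser and Woess \cite{LNW} showed that $\mu$ is the averaged spectral measure of $\cA/(k+1)$ restricted to the open sites of site percolation with $p=1/q$. Thus $\mu\big([\frac{2\sqrt k-E}{k+1},1]\big)=N(E)$ for small $E$. Theorem \ref{th:main} gives the exact logarithmic asymptotics of $\mu$ at the spectral radius. By Proposition \ref{prop:osc}, its amplitude oscillates when $q$ is large.}
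\end{exam}

\section{Appendix: enlargement of obstacles on nonamenable groups}

The following theorem compares the soft potential with hard obstacles, in the spirit of \cite{Sz2} and \cite[Appendix]{KPP}. As above, $\Lambda(v)=\min\{\lambda^0(D):1\leq|D|\leq v\}$. This number lies in $(0,\rho]$.

\begin{theo}\label{th:enl}
Let $\mathbb G$ be a nonamenable Cayley graph, and assume {\bf(V1)}. There is $c_{7.1}>0$ such that for all integers $v\geq1$
\[
N\big(c_{7.1}\Lambda(v)\big)\leq e^{-v},\qquad N\big(2\Lambda(v)\big)\geq\frac{\PP[V(o)\leq\Lambda(v)]^v}{(\Delta+1)v^2}.
\]
\end{theo}

\pf The second inequality is Lemma \ref{lem:dim} (b), applied to a set which attains $\Lambda(v)$. We prove the first.

\smallskip\noindent{\sc Step 1.} Choose $u_0>0$ with $q=\PP[V(o)<u_0]<1$. By nonamenability there is $\iota>0$ such that $|B(D,\ell)|\geq(1+\iota)^\ell|D|$ for all finite $D$ and all $\ell$. Fix $\ell$ so large that $e\Delta\,q^{(1+\iota)^\ell}\leq e^{-1}$. Call $x$ \emph{good} if $B(x,\ell)$ contains a site with $V\geq u_0$, and \emph{bad} otherwise. Let $Y$ be the union of the clusters of bad vertices of size at least $v$. A given set $D$ consists of bad vertices with probability $q^{|B(D,\ell)|}$. Counting the connected sets of size $v$ which contain $o$, we get $\PP[o\in Y]\leq e^{-v}$.

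\smallskip\noindent{\sc Step 2.} For a positive function $\psi$ and a finitely supported $\chi$, the ground state representation reads
\begin{equation}\label{eq:gsr}
\langle\psi\chi,H_0\psi\chi\rangle=\sum_{\{x,y\}\ {\rm edge}}\psi(x)\psi(y)|\chi(x)-\chi(y)|^2+\sum_x|\chi(x)|^2\psi(x)\,H_0\psi(x).
\end{equation}
There is a positive $\psi$ with $\cA\psi\leq\rho\psi$ \cite[Section 7]{W}. For neighbours $x,y$ it satisfies $\psi(x)\leq\rho\psi(y)$. Put $e_{xy}=\psi(x)\psi(y)|f(x)/\psi(x)-f(y)/\psi(y)|^2$. By (\ref{eq:gsr}) and approximation, the sum of $e_{xy}$ over all edges is at most $\langle f,H_0f\rangle$ for every $f\in\ell^2$. Moreover,
\[
|f(x)|\leq\rho|f(y)|+\sqrt{\rho\,e_{xy}} .
\]
For a good vertex $x$, iterate this inequality along a path of length at most $\ell$ to a site $z$ with $V(z)\geq u_0$. There we have $|f(z)|^2\leq V(z)|f(z)|^2/u_0$. Each edge and each site is used for a bounded number of vertices $x$. Hence the restriction $f_{\rm g}$ of $f$ to the good vertices satisfies
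\begin{equation}\label{eq:good}
\|f_{\rm g}\|^2\leq C\langle f,Hf\rangle .
\end{equation}

\noindent{\sc Step 3.} Let $f$ vanish on $Y$, and put $f_{\rm b}=f-f_{\rm g}$. This function is supported on mutually nonadjacent clusters with fewer than $v$ vertices each. Since $0\leq H_0\leq2\rho$, (\ref{eq:good}) gives
\[
\Lambda(v)\|f_{\rm b}\|^2\leq\langle f_{\rm b},H_0f_{\rm b}\rangle\leq2\langle f,H_0f\rangle+4\rho\|f_{\rm g}\|^2\leq C\langle f,Hf\rangle .
\]
Using (\ref{eq:good}) again and $\Lambda(v)\leq\rho$, we obtain $\Lambda(v)\|f\|^2\leq C\langle f,Hf\rangle$. The theorem follows from Lemma \ref{lem:dim} (a) and Step 1, with $c_{7.1}=1/(2C)$. \eop

\begin{thebibliography}{99}

\bibitem{AAT} R. Abou-Chacra, P.W. Anderson, D.J. Thouless: \emph{A selfconsistent theory of localization}, J. Phys. C 6 (1973), 1734--1752.

\bibitem{BKOP} H. Balsam, K. Kaleta, M. Olszewski, K. Pietruska-Pa\l uba: \emph{IDS for subordinate Brownian motions in Poisson random environment on nested fractals}, arXiv:2602.22348.

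\bibitem{BS} V. Bapst, G. Semerjian: \emph{Lifshitz tails on the Bethe lattice: a combinatorial approach}, J. Stat. Phys. 145 (2011), 51--92.

\bibitem{BB} J.D. Biggins, N.H. Bingham: \emph{Large deviations in the supercritical branching process}, Adv. Appl. Probab. 25 (1993), 757--772.

\bibitem{DV} M.D. Donsker, S.R.S. Varadhan: \emph{Asymptotics for the Wiener sausage}, Comm. Pure Appl. Math. 28 (1975), 525--565.

\bibitem{G} S. Gou\"ezel: \emph{Local limit theorem for symmetric random walks in Gromov-hyperbolic groups}, J. Amer. Math. Soc. 27 (2014), 893--928.

\bibitem{GL} S. Gou\"ezel, S.P. Lalley: \emph{Random walks on co-compact Fuchsian groups}, Ann. Sci. \'Ec. Norm. Sup\'er. 46 (2013), 129--173.

\bibitem{dlH} P. de la Harpe: \emph{Groupes hyperboliques, alg\`ebres d'op\'erateurs et un th\'eor\`eme de Jolissaint}, C. R. Acad. Sci. Paris 307 (1988), 771--774.

\bibitem{HS} F. Hoecker-Escuti, C. Schumacher: \emph{The Anderson model on the Bethe lattice: Lifshitz tails}, preprint, 2014.

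\bibitem{KPP} K. Kaleta, K. Pietruska-Pa\l uba: \emph{Lifschitz singularity for subordinate Brownian motions in presence of the Poissonian potential on the Sierpi\'nski gasket}, arXiv preprint, 2014; Stochastic Process. Appl. 128 (2018).

\bibitem{KM} W. Kirsch, B. Metzger: \emph{The integrated density of states for random Schr\"odinger operators}, arXiv:math-ph/0608066.

\bibitem{LNW} F. Lehner, M. Neuhauser, W. Woess: \emph{On the spectrum of lamplighter groups and percolation clusters}, Math. Ann. 342 (2008), 69--89.

\bibitem{OR} N. Ozawa, M.A. Rieffel: \emph{Hyperbolic group $C^*$-algebras and free-product $C^*$-algebras as compact quantum metric spaces}, Canad. J. Math. 57 (2005), 1056--1079.

\bibitem{P} A.R. Pruss: \emph{Discrete convolution-rearrangement inequalities and the Faber-Krahn inequality on regular trees}, Duke Math. J. 91 (1998), 463--514.

\bibitem{SWZ} L. Shou, W. Wang, S. Zhang: \emph{Edge localization and Lifshitz tails for graphs with Ahlfors regular volume growth}, arXiv:2604.01584.

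\bibitem{Sz1} A.-S. Sznitman: \emph{Lifschitz tail and Wiener sausage on hyperbolic space}, Comm. Pure Appl. Math. 42 (1989), 1033--1065.

\bibitem{Sz2} A.-S. Sznitman: \emph{Lifschitz tail and Wiener sausage I}, J. Funct. Anal. 94 (1990), 223--246.

\bibitem{W} W. Woess: \emph{Random Walks on Infinite Graphs and Groups}, Cambridge University Press, 2000.

\end{thebibliography}

\end{document}
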